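\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\vp}{\varphi}
\begin{document}

\centerline{\bf Exact Fermionic Ground State of the Calogero-Marchioro}
\centerline{\bf Model with an $N$-body Potential}
\vskip .5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\noindent
I prove that, for $N\le D+1$ spinless fermions in $D\ge2$ dimensions, the ground states of the Calogero-Marchioro model are exactly the products of a Jastrow factor, a simplex determinant and an explicit radial function. This holds at every point of the repulsive coupling curve on which these products are eigenstates, with either an oscillator or a Coulomb-like $N$-body potential. The proof rests on a lower bound, valid for all $N$, which combines the Hall-Post decomposition with the infinitesimal Brunn-Minkowski inequality. It also gives the fermionic ground states of an infinite family of models, one for each Jastrow factor whose logarithm is concave in the squared distance. The range $N\le D+1$ is sharp: I show that the Slater-Jastrow formula proposed in the literature for arbitrary $N$ fails for every $N\ge D+2$.

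\section{Introduction}

Interacting $N$-body problems with closed-form eigenstates are useful testing grounds for many-body theory, and they become scarce as soon as one leaves the line. In one dimension the inverse-square problem is completely solved \cite{cs}. In higher dimensions Calogero and Marchioro \cite{cm}, and later Khare and Ray \cite{kr}, found the bosonic ground state and its radial excitations for a model with two-body and three-body inverse-square forces in an oscillator potential. Khare \cite{k97} showed that these solutions, and those of several related models, survive when the oscillator is replaced by one of the $N$-body potentials
\be\label{nbody}
-\frac{1}{\sqrt{\sum_{i<j}(\br_i-\br_j)^2}}\,,\qquad -\frac{1}{\sqrt{\sum_i\br_i^2}}\,.
\ee
Since then the oscillator and Coulomb-like problems have been related state by state \cite{gk}, and the bosonic construction has been extended to general Jastrow factors \cite{bdc}. In two dimensions, at the bosonic values of the couplings, Ghosh \cite{ghosh} has found Laughlin-type eigenstates whose energy is nonlinear in the coupling.

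Fermions are harder, because their ground state has nodes. Ref.~\cite{k97} lists antisymmetric eigenstates for $N=3,4$ in three dimensions, which go back to \cite{cm}. It notes, however, that the fermionic ground state is unknown in all its models, and conjectures that the same will hold for every other problem of this kind. Shortly afterwards Khare \cite{k98} proposed that, for all $N$ and $D$, the fermionic ground state is the Jastrow factor times the free Slater determinant $S$ times a radial function. This proposal has been used in later work \cite{wang}.

The argument of \cite{k98}, like the general one of \cite{gr}, factorizes the Hamiltonian into operators containing $\nabla\log S$. These are singular on the surface $S=0$. Even when the proposed function is an eigenstate, the factorization therefore bounds only the energies of states that vanish on this surface; it is a fixed-node statement \cite{cep}. For $D\ge2$ and $N\ge3$, neither antisymmetry nor the interaction forces a state to vanish there. I know of no earlier proof that the proposed function is the ground state at general coupling for any $N\ge3$.

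My aim is to decide the question. I prove that the proposal is correct at all couplings when $N\le D+1$, and I find all the ground states. This covers three fermions in the plane and three or four fermions in space, and it shows that the first model of \cite{k97} does have exactly obtainable fermionic ground states. I also prove that the proposal is wrong for every $N\ge D+2$.

Two known tools are used. One is the splitting of the kinetic energy into pair terms, due to Post and Hall \cite{hp} and applied to fermionic Hardy inequalities in \cite{hhlt}. The other is the weighted Poincar\'e inequality of Colesanti \cite{col} and of Kolesnikov and Milman \cite{km}. The new observation is that, when the relative vector of one pair runs over a sphere, the Jastrow weight is the boundary value of a log-concave function on the ball. The two tools then combine with no loss.

The material is arranged as follows. Sec.~2 defines the model, recalls its antisymmetric eigenstates and states the main result. Sec.~3 proves a lower bound for a general Jastrow factor and determines when it is attained. In Sec.~4 this bound is carried over to the $N$-body potentials (\ref{nbody}). Sec.~5 treats $N\ge D+2$, and Sec.~6 lists what remains open.

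\section{Calogero-Marchioro Fermions With an $N$-body Potential}

Throughout, $D\ge2$, $N\ge2$ and $\hbar=m=1$. Write
\[
\br_{ij}=\br_i-\br_j\,,\qquad r_{ij}=|\br_{ij}|\,,\qquad s_{ij}=r_{ij}^2\,,\qquad K=\tfrac12N(N-1)\,.
\]
The Hamiltonian, acting on totally antisymmetric functions, is
\be\label{H}
H=-\tfrac12\nabla^2+V+U(\rho)\,,\qquad
V=g\sum_{i<j}\frac1{s_{ij}}+G\sum_k\sum_{\substack{i<j\\ i,j\ne k}}\frac{\br_{ki}\cdot\br_{kj}}{s_{ki}s_{kj}}\,,
\ee
where $\nabla^2=\sum_i\nabla_i^2$. As in \cite{cm,k97,k98}, the couplings lie on the curve
\be\label{curve}
g=f(f+D)\,,\qquad G=f^2\,,\qquad f\ge0\,.
\ee

Two variants are treated together. In the {\it Calogero variant} the centre of mass is removed. The configuration space $X=\{\sum_i\br_i=0\}$ then has dimension $n=D(N-1)$, and $\rho^2=\frac1N\sum_{i<j}s_{ij}$. Functions on $X$ are identified with translation invariant functions. In the {\it Sutherland variant} $X=\mathbb R^{DN}$, $n=DN$ and $\rho^2=\sum_i\br_i^2$. In both variants $\rho$ is the Euclidean norm on $X$. The confining potential is one of
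\be\label{U}
U_{\rm osc}=\frac{\rho^2}2+\frac{\delta^2}{2\rho^2}\,,\qquad
U_{\rm C}=-\frac\kappa\rho+\frac{\delta^2}{2\rho^2}\,,\qquad \kappa>0,\ \delta\ge0\,.
\ee
The potentials (\ref{nbody}) are $U_{\rm C}$ with $\delta=0$ and with $\kappa=1/\sqrt N$ and $\kappa=1$ respectively.

Introduce the Jastrow factor and the operators
\be\label{defs}
J=\prod_{i<j}r_{ij}^{\,f}\,,\qquad
\cE_{ij}=\tfrac12\,\br_{ij}\cdot(\nabla_i-\nabla_j)\,,\qquad
T=\sum_{i<j}\frac{\cE_{ij}-1}{s_{ij}}\,.
\ee
The operator $\cE_{ij}$ measures the degree in $\br_{ij}$ when $\br_i+\br_j$ and the other particles are held fixed. Direct differentiation gives $\nabla^2J/(2J)=V-2f\sum_{i<j}s_{ij}^{-1}$ and $\nabla\log J\cdot\nabla=2f\sum_{i<j}\cE_{ij}/s_{ij}$. Hence, for any $Q$,
\be\label{JQ}
(-\tfrac12\nabla^2+V)(JQ)=-J\,\big(\tfrac12\nabla^2Q+2f\,TQ\big)\,.
\ee

Let $\cal P$ be the linear span of the components of
\be\label{P}
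\br_{12}\wedge\br_{13}\wedge\dots\wedge\br_{1N}\,.
\ee
Up to sign, these are the $N\times N$ determinants whose $i$'th row consists of $1$ and $N-1$ chosen coordinates of $\br_i$. Thus $\dim{\cal P}=\binom D{N-1}$, which is zero for $N\ge D+2$. Each $P\in\cal P$ is linear in every particle, so $\nabla^2P=0$. Replacing rows $i,j$ by their sum and difference shows that $\cE_{ij}P=P$. The right side of (\ref{JQ}) therefore vanishes for $Q=P$.

The ansatz $\psi=JP\,R(\rho)$ now gives
\be\label{Gamma}
R''+\frac{2\Gamma+1}\rho R'+2(E-U)R=0\,,\qquad
\Gamma=\frac n2-1+fK+(N-1)\,.
\ee
With $\gamma=\sqrt{\Gamma^2+\delta^2}$ and $n_r=0,1,2,\dots$, the solutions are the known ones \cite{cm,k97,k98}. For $U_{\rm osc}$ they are
\be\label{osc}
E_{n_r}=2n_r+\gamma+1\,,\qquad R_{n_r}=\rho^{\gamma-\Gamma}e^{-\rho^2/2}L^\gamma_{n_r}(\rho^2)\,,
\ee
and for $U_{\rm C}$ they are
\be\label{coul}
E_{n_r}=-\frac{\alpha^2}2\,,\qquad \alpha=\frac\kappa{n_r+\gamma+\frac12}\,,\qquad
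R_{n_r}=\rho^{\gamma-\Gamma}e^{-\alpha\rho}L^{2\gamma}_{n_r}(2\alpha\rho)\,.
\ee
The main result identifies the bottom of the whole fermionic spectrum.

\medskip\noindent{\bf Theorem 1.} {\it Let $f\ge0$, take either variant and either potential in (\ref{U}), and let $E_0$ be given by (\ref{osc}) or (\ref{coul}) with $n_r=0$. Then $H\ge E_0$ on antisymmetric functions, for every $N$. If $N\le D+1$, the ground state energy is $E_0$, and the ground states are exactly
\be\label{gs}
\psi_0=J\,P\,R_0(\rho)\,,\qquad P\in{\cal P}\,,
\ee
with degeneracy $\binom D{N-1}$. If $N\ge D+2$, the ground state energy is strictly larger than $E_0$.}
\medskip

The proof occupies Secs.~3 and 4. Three remarks may be made first.
\begin{enumerate}
\item For the first potential in (\ref{nbody}), the fermionic ground state energies are
\[
-\frac1{6(3f+\frac72)^2}\,,\qquad-\frac1{6(3f+\frac92)^2}\,,\qquad-\frac1{8(6f+7)^2}
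\]
for $(N,D)=(3,2)$, $(3,3)$ and $(4,3)$ respectively. The last two correspond to $\Gamma=3f+4$ and $\Gamma=6f+\frac{13}2$. The values printed in \cite{k97} differ from these, and were corrected in \cite{k98}.

\item For $N=D+1$ the ground state is unique. At every coupling it vanishes exactly when the particles lie in a hyperplane. In the Calogero variant its energy equals that of the bosonic ground state in $D+2$ dimensions. Such interdimensional degeneracies of individual states are well known \cite{lb}; the content of Theorem 1 is that no other antisymmetric state lies lower.

\item No boundary condition has to be chosen at collisions. Indeed $V=\frac12|\nabla\log J|^2+fD\sum s_{ij}^{-1}$, so $0\le V\le C\sum s_{ij}^{-1}$. An antisymmetric $\psi$ is odd in $\br_{ij}$, and its angular kinetic energy in that variable gives
\be\label{hardy}
\int\frac{|\psi|^2}{s_{ij}}\le C\int|\nabla\psi|^2\,.
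\ee
Thus $H$ is defined by its quadratic form on the antisymmetric functions of finite kinetic energy, with $\rho\psi\in L^2$ in addition for the oscillator.
\end{enumerate}

Some notation for these function spaces will be needed. Let $\Omega\subset X$ be the set where no two particles coincide, and let $\cD$ be the smooth antisymmetric functions with compact support in $\Omega$. Let $\cH^1$ be the antisymmetric functions with $\nabla\psi$ and $(1+\rho)\psi$ in $L^2$. Then $\cD$ is dense in $\cH^1$. To see this, cut off the regions $r_{ij}<\epsilon$. The extra gradient terms are bounded by $C\sum\int_{r_{ij}<2\epsilon}|\psi|^2/s_{ij}$, which tends to zero by (\ref{hardy}). A cutoff at large $\rho$ and a mollification finish the approximation.

\section{Fermionic Ground State for a General Jastrow Factor}

This section uses the Calogero variant. Let $\vp$ be a smooth real function on $(0,\infty)$ such that
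\be\label{hyp}
\vp''\le0\,,\qquad \vp'(s_0)<0\ \hbox{ for some }s_0\,,\qquad |\vp'(s)|+s|\vp''(s)|\le C(1+1/s)\,.
\ee
Only the first condition is essential; the other two ensure normalizability. Put $\vp'_{ij}=\vp'(s_{ij})$ and
\be\label{Hphi}
W=\exp\sum_{i<j}\vp(s_{ij})\,,\qquad H_\vp=-\tfrac12\nabla^2+V_\vp\,,\qquad
V_\vp=\frac{\nabla^2W}{2W}+4\sum_{i<j}\vp'_{ij}\,.
\ee
The potential contains only two-body and three-body terms:
\be\label{Vphi}
V_\vp=\sum_{i<j}\big[2(D+2)\vp'+4s\vp''+4s\vp'^2\big]_{s=s_{ij}}
+4\sum_k\sum_{\substack{i<j\\ i,j\ne k}}\vp'_{ki}\vp'_{kj}\,\br_{ki}\cdot\br_{kj}\,.
\ee
It is the bosonic parent potential of \cite{cm,bdc} with $D$ replaced by $D+2$ in the pair term. Since $\nabla\log W\cdot\nabla=4\sum\vp'_{ij}\cE_{ij}$, we have on $\Omega$
\be\label{HWu}
H_\vp(Wu)=-W\Big[\tfrac12\nabla^2u+4\sum_{i<j}\vp'_{ij}(\cE_{ij}-1)u\Big]\,.
\ee
For $\psi=Wu\in\cD$, integration by parts gives
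\be\label{form}
\langle\psi,H_\vp\psi\rangle=\frac12\int\Big(|\nabla u|^2+8\sum_{i<j}\vp'_{ij}|u|^2\Big)W^2\,.
\ee

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{hyp}). For every $N$ and every $\psi=Wu\in\cD$,
\be\label{main}
\langle\psi,H_\vp\psi\rangle\ \ge\ \frac2N\sum_{i<j}\int\frac{|(\cE_{ij}-1)u|^2}{s_{ij}}\,W^2\ \ge\ 0\,.
\ee
The kernel of the Friedrichs extension of $H_\vp$ from $\cD$ is exactly $\{WP:P\in{\cal P}\}$. For $N\le D+1$ these functions are therefore all the fermionic ground states.}

\subsection{An Inequality on the Sphere}

\noindent{\bf Lemma.} {\it Let $\Phi$ be smooth, even and convex on a ball of radius larger than one centred at the origin of $\mathbb R^D$. Then every smooth odd function $v$ on the unit sphere satisfies
\be\label{bm}
\int|\nabla_\theta v|^2e^{-\Phi}d\theta\ \ge\ \int\big(D-1-\theta\cdot\nabla\Phi\big)|v|^2e^{-\Phi}d\theta\,.
\ee
Here $\nabla_\theta$ is the gradient along the sphere, and $\nabla\Phi$ is the full gradient in $\mathbb R^D$.}
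\medskip

This is a special case of Theorem 1.1 of \cite{km}. For completeness, here is its derivation by Colesanti's method \cite{col}.

It suffices to take $v$ real. For small $|\tau|$ the function $1+\tau v$ is the support function of a smooth convex body $B_\tau$, and $B_{(\tau+\tau')/2}=\frac12B_\tau+\frac12B_{\tau'}$. Pr\'ekopa's theorem \cite{prek} states that a measure $\mu$ with log-concave density satisfies $\mu(\frac12A+\frac12B)^2\ge\mu(A)\mu(B)$ for convex sets $A$ and $B$. Hence $m(\tau)=\int_{B_\tau}e^{-\Phi}$ is log-concave.

The boundary point of $B_\tau$ with outer normal $\theta$ is $\xi_\tau=(1+\tau v)\theta+\tau\nabla_\theta v$, and its normal velocity is $v$. Therefore
\[
m'(\tau)=\int v\,e^{-\Phi(\xi_\tau)}\det\big[(1+\tau v)I+\tau\,{\rm Hess}_\theta\,v\big]\,d\theta\,.
\]
Since $v$ is odd and $\Phi$ is even, $m'(0)=0$. Log-concavity then gives $m''(0)\le0$. On the other hand,
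\begin{align*}
m''(0)&=\int v\big[(D-1)v+\nabla_\theta^2v-(v\theta+\nabla_\theta v)\cdot\nabla\Phi\big]e^{-\Phi}d\theta\\
&=\int\big[(D-1-\theta\cdot\nabla\Phi)v^2-|\nabla_\theta v|^2\big]e^{-\Phi}d\theta\,.
\end{align*}
This proves (\ref{bm}).

\subsection{The Lower Bound}

Single out the pair $(1,2)$, and use on $X$ the linear coordinates
\be
\bx=\frac{\br_1-\br_2}{\sqrt2}=t\,\theta\,,\qquad
\by_k=\sqrt2\,\Big(\br_k-\frac{\br_1+\br_2}2\Big)\,,\quad k=3,\dots,N\,,
\ee
where $t=|\bx|$ and $\theta$ is a unit vector. At fixed $\by_k$ one has $\nabla_\bx=(\nabla_1-\nabla_2)/\sqrt2$ and $t\partial_t=\cE_{12}$. Exchanging particles 1 and 2 sends $\bx$ to $-\bx$ and leaves the $\by_k$ fixed, so $u$ is odd in $\theta$. The squared distances are
\be\label{dist}
s_{12}=2t^2\,,\qquad s_{1k}=\frac{t^2+\by_k^2}2-t\,\theta\cdot\by_k\,,\qquad
s_{2k}=\frac{t^2+\by_k^2}2+t\,\theta\cdot\by_k\,,
\ee
while the $s_{kl}$ with $k,l\ge3$ do not depend on $\bx$.

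The point is that all these expressions are {\it affine} in $\theta$. Replace $\theta$ in (\ref{dist}) by a vector $\xi\in\mathbb R^D$, and use the resulting expressions to define
\be
\Phi(t,\xi)=-2\sum_{i<j}\vp(s_{ij})\,.
\ee
Then $W^2=e^{-\Phi(t,\theta)}$. For $|\xi|\le1$, both $s_{1k}$ and $s_{2k}$ are at least $\frac12(t-|\by_k|)^2$. So for almost every $(t,\by_3,\dots,\by_N)$, the function $\Phi$ is smooth in $\xi$ on a ball of radius larger than one. It is even in $\xi$, and it is convex in $\xi$ because $\vp$ is concave. The Lemma applies, and gives
\be\label{ang}
\int\frac{|\nabla_\theta u|^2}{t^2}W^2\ \ge\ \int\frac{D-1-\theta\cdot\nabla_\xi\Phi}{t^2}\,|u|^2W^2\,.
\ee

For the radial direction, expand the square below and integrate the cross term by parts against $t^{D-1}e^{-\Phi}dt$. There are no boundary terms, since $u$ has compact support in $\Omega$. The result is
\be\label{rad}
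\int|\partial_tu|^2W^2=\int\Big|\partial_tu-\frac ut\Big|^2W^2-\int\frac{D-1-t\,\partial_t\Phi}{t^2}\,|u|^2W^2\,.
\ee
From (\ref{dist}),
\begin{align*}
\theta\cdot\nabla_\xi\Phi&=2t\sum_k\theta\cdot\by_k\,(\vp'_{1k}-\vp'_{2k})\,,\\
t\,\partial_t\Phi&=2t\sum_k\theta\cdot\by_k\,(\vp'_{1k}-\vp'_{2k})-8t^2\vp'_{12}-2t^2\sum_k(\vp'_{1k}+\vp'_{2k})\,.
\end{align*}
When (\ref{ang}) and (\ref{rad}) are added, both $D-1$ and the terms in $\theta\cdot\by_k$ cancel. The same holds for any pair $(i,j)$, and so
\be\label{pair}
\int\Big(\tfrac12|(\nabla_i-\nabla_j)u|^2+w_{ij}|u|^2\Big)W^2\ \ge\ 2\int\frac{|(\cE_{ij}-1)u|^2}{s_{ij}}W^2\,,
\ee
where
\be
w_{ij}=8\vp'_{ij}+2\sum_{k\ne i,j}(\vp'_{ik}+\vp'_{jk})\,.
\ee

It remains to sum over the pairs. For translation invariant $u$, the Hall-Post identity reads
\be
\sum_{i<j}|(\nabla_i-\nabla_j)u|^2=N\,|\nabla u|^2\,.
\ee
A given $\vp'_{ab}$ occurs in $\sum w_{ij}$ once with coefficient 8 and $2(N-2)$ times with coefficient 2. Hence
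\be
\sum_{i<j}w_{ij}=4N\sum_{i<j}\vp'_{ij}\,.
\ee
Summing (\ref{pair}), dividing by $N$ and comparing with (\ref{form}) gives (\ref{main}). No assumption about the nodes of $u$ has been made.

\subsection{The Case of Equality}

We first check that $WP$ lies in the kernel. A concave function lies below its tangent at $s_0$, so $W\le Ce^{-\epsilon\rho^2}$ for some $\epsilon>0$. By (\ref{hyp}), $|\nabla W|\le CW\sum(r_{ij}+r_{ij}^{-1})$, while $P$ vanishes linearly at each collision. Thus $WP\in\cH^1$. Also
\[
|V_\vp|\le C\Big(1+\rho^2+\sum_{i<j}s_{ij}^{-1}\Big)\,.
\]
By (\ref{hardy}) the form of $H_\vp$ is therefore continuous on $\cH^1$, and $\cH^1$ lies in the closure of $\cD$. Finally, (\ref{HWu}) gives $H_\vp(WP)=0$ on $\Omega$. So $WP$ is form-orthogonal to $\cD$, and belongs to the kernel.

Conversely, let $\psi=Wu$ belong to the kernel. By elliptic regularity $u$ is smooth on $\Omega$. Choose $\psi_m=Wu_m\in\cD$ with $\psi_m\to\psi$ in $L^2$ and $\langle\psi_m,H_\vp\psi_m\rangle\to0$. By (\ref{main}), $(\cE_{ij}-1)u_m\to0$ locally in $L^2(\Omega)$. Together with (\ref{HWu}) this yields
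\be\label{eq}
\cE_{ij}u=u\quad\hbox{for all }i<j\,,\qquad \nabla^2u=0\quad\hbox{on }\Omega\,.
\ee
On translation invariant functions $\sum_{i<j}\cE_{ij}=\frac N2\sum_i\br_i\cdot\nabla_i$. Hence $u$ is homogeneous of degree $N-1$.

Next, $u$ has no singularities at collisions. For $\lambda>0$, let $M_{ij}(\lambda)$ be the linear map which multiplies $\br_{ij}$ by $\lambda$ and fixes $\br_i+\br_j$ and the other particles. If no three particles are collinear, its orbits stay in $\Omega$, and (\ref{eq}) integrates to
\be\label{flow}
u(M_{ij}(\lambda)\br)=\lambda\,u(\br)\,.
\ee
By continuity, (\ref{flow}) holds whenever both points lie in $\Omega$.

Now take a nonzero point of $X$ with $\br_i=\br_j$. Some $\br_k$ differs from $\br_i$. For $\lambda\ne1$ close to 1, the map $M_{ik}(\lambda)$ separates particles $i$ and $j$ and creates no new collision. Repeating this step, we find a finite product $M$ of such maps which sends the point into $\Omega$. On a dense open set, (\ref{flow}) shows that $u$ is a constant multiple of $u\circ M$, and $u\circ M$ is smooth near the given point. Thus $u$ extends smoothly to $X\setminus\{0\}$.

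The extension is harmonic and homogeneous of degree $N-1$. Its singularity at the origin is removable, so it is a polynomial. An antisymmetric polynomial is a sum of Slater determinants of $N$ distinct monomials. The total degree can be $N-1$ only if one monomial is constant and the others are linear. Hence $u\in\cal P$, and Theorem 2 is proved.

\subsection{Comments}

\begin{enumerate}
\item Theorem 2 supplies exact fermionic ground states for infinitely many new models. For example, $\vp=\frac f2\log s+c\sqrt s-\frac s{2N}$ satisfies (\ref{hyp}) for all $f,c\ge0$. Its potential (\ref{Vphi}) contains the Coulomb repulsion $c(D+1+2f)/r_{ij}$.

\item For any $N$, a potential satisfying $V'\ge V_\vp+\epsilon$ pointwise has fermionic ground state energy at least $\epsilon$. This is the local-energy bound familiar for nodeless trial functions, now valid in the antisymmetric sector.

\item Concavity cannot simply be dropped. Take $N=3$ and $\vp=\lambda\vp_0$, where $\vp_0(s)=-s$ outside a compact subset of $(0,\infty)$. Arrange that $h(r)=\vp_0(r^2)$ has $h'(1)=-4$, $h'(2)=4$ and $h''(1),h''(2)<0$.

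Because $r_{13}\le r_{12}+r_{23}$, the function $W$ has a strict local maximum, up to rotations, at $r_{12}=r_{23}=1$, $r_{13}=2$. At this configuration $\sum\vp'_{ij}=-3\lambda$. Let $\eta$ be a rotation invariant cutoff, symmetric under $1\leftrightarrow3$, supported close to these configurations and equal to one near them. Let $u$ be $\eta$ times a component of $\br_{13}$, summed over cyclic permutations.

By (\ref{form}) and Laplace's method, $Wu$ has energy $-12\lambda+o(\lambda)$ as $\lambda\to\infty$. Yet $WP$ is still an eigenstate of energy zero, and the factorization argument of \cite{k98,gr} applies to it unchanged. That argument therefore cannot by itself identify a fermionic ground state.
\end{enumerate}

\section{Ground State With the $N$-body Potential}

We now prove Theorem 1. On antisymmetric functions on the unit sphere $\Sigma$ of $X$, define
\be
A=-\nabla_\Sigma^2+2V+(\tfrac n2-1)^2
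\ee
by its quadratic form. By (\ref{hardy}), its form domain is the antisymmetric part of the Sobolev space $H^1(\Sigma)$. Its spectrum is therefore discrete. It is also positive, since $V\ge0$ and an antisymmetric function is not constant. Write the eigenvalues as $\Gamma_0^2\le\Gamma_1^2\le\dots$, with $\Gamma_k>0$.

Because $V$ is homogeneous of degree $-2$, $H$ is the direct sum of the radial operators
\be\label{hk}
-\frac12\frac{d^2}{d\rho^2}+\frac{\Gamma_k^2-\frac14}{2\rho^2}+U(\rho)\,.
\ee
The lowest eigenvalue of (\ref{hk}) is simple. It is given by (\ref{osc}) or (\ref{coul}) with $n_r=0$ and $\Gamma$ replaced by $\Gamma_k$, and it increases strictly with $\Gamma_k$. The operator $A$ does not depend on $U$, so $\Gamma_0$ can be found from any one choice of $U$.

Choose the oscillator with $\delta=0$, whose ground state energy is $\Gamma_0+1$. In Theorem 2 take
\be
\vp(s)=\frac f2\log s-\frac s{2N}\,,\qquad\hbox{so that}\qquad W=Je^{-\rho^2/2}\,.
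\ee
This $\vp$ satisfies (\ref{hyp}) for all $f\ge0$. One finds
\begin{align*}
\frac{\nabla^2W}{2W}&=V-2f\sum_{i<j}\frac1{s_{ij}}+\frac{\rho^2}2-fK-\frac n2\,,\\
4\sum_{i<j}\vp'_{ij}&=2f\sum_{i<j}\frac1{s_{ij}}-(N-1)\,.
\end{align*}
In the Calogero variant, therefore,
\be
H_\vp=-\tfrac12\nabla^2+V+\tfrac12\rho^2-(\Gamma+1)\,.
\ee
In the Sutherland variant the oscillator Hamiltonian contains in addition a centre of mass oscillator. Its unique ground state is a Gaussian of energy $D/2$, which is exactly the difference between the two values of $\Gamma$.

In both variants Theorem 2 now gives
\be\label{G0}
\Gamma_0\ge\Gamma\,,\qquad\hbox{with equality if and only if }N\le D+1\,.
\ee
In the case of equality, the lowest eigenspace of $A$ consists of the restrictions to $\Sigma$ of the functions $JP$, $P\in\cal P$. Inserting this in (\ref{hk}) proves Theorem 1 for both potentials and all $\delta$.

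Only the monotonicity of (\ref{hk}) in $\Gamma_k$ was used in the last step. For $N\le D+1$ the ground states therefore keep the form (\ref{gs}) for any other potential $U(\rho)$ for which the radial problem has a ground state.

\section{More Than $D+1$ Fermions}

Let $N\ge D+2$, and let $d_0$ be the smallest degree of a nonzero antisymmetric polynomial in $\br_1,\dots,\br_N$. The free fermion ground states in an oscillator are
\[
|S\rangle=S\exp\Big(-\frac12\sum_i\br_i^2\Big)\,,
\]
where $S$ is any antisymmetric polynomial of degree $d_0$. Such an $S$ is homogeneous. It is also harmonic and translation invariant, because $\nabla^2S$ and $\sum_i\nabla_iS$ are antisymmetric and of lower degree. The proposal of \cite{k98} is that the interacting ground state is $JS\,R(\rho)$, and hence that $\Gamma_0$ equals
\be
\Gamma_*=\frac n2-1+fK+d_0\,.
\ee

\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge D+2$.

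(a) For $f>0$, a nonzero function $JS\,R(\rho)$ can be an eigenfunction of $H$ only if $N=D+2$ and $S$ is a multiple of the determinant $S_0$ with rows $(1,\br_i,\br_i^2)$. For $N\ge D+3$ it is never an eigenfunction.

(b) There is an $f_0>0$, depending on $N$ and $D$, such that $\Gamma<\Gamma_0<\Gamma_*$ for $0<f<f_0$. In this range no ground state is a product of $J$, a homogeneous polynomial and a function of $\rho$.}
\medskip

The proof has three steps.

\medskip\noindent{\bf (i) Polynomial eigenfunctions.}
Suppose that $JQ\,R(\rho)$ is an eigenfunction, with $Q$ a homogeneous antisymmetric polynomial. Absorbing powers of $\rho^2$ into $R$, we may assume that $\rho^2$ does not divide $Q$. By (\ref{JQ}) and homogeneity,
\[
\tfrac12\nabla^2Q+2f\,TQ=c\,Q/\rho^2
\]
for some constant $c$. On multiplying by $\rho^2\prod s_{ij}$, we see that $\rho^2$ divides $cQ\prod s_{ij}$. But $\rho^2$ is irreducible, and it divides neither $Q$ nor any $s_{ij}$. Hence $c=0$.

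It follows that $JQ$ restricts to an eigenfunction of $A$ with eigenvalue
\be\label{polyev}
\big(\tfrac n2-1+fK+\deg Q\big)^2\ \ge\ \Gamma_*^2\,.
\ee
A polynomial $S$ of minimal degree is not divisible by $\rho^2$, and it is harmonic. For $Q=S$ and $f>0$ the condition is therefore $TS=0$.

\medskip\noindent{\bf (ii) The mean value of $T$.}
Define
\be
I(S)=\frac{{\rm Re}\int\bar S\,(TS)\,e^{-\sum\br_i^2}}{\int|S|^2e^{-\sum\br_i^2}}\,.
\ee
All pairs contribute equally. In the coordinates of Sec.~3.2 the pair $(1,2)$ contributes through $(t\partial_t-1)/(2t^2)$, with radial weight $t^{D-1}e^{-t^2}$. Since $S=O(t)$, we may integrate by parts to obtain
\[
I(S)=\frac K2\Big(1-\frac D2\,\langle t^{-2}\rangle\Big)\,,
\]
where the mean is taken in the normalized state $|S\rangle$.

Expand $|S\rangle$ in oscillator eigenfunctions of $\bx$. Terms with different $\bx$-energies are multiplied by orthogonal functions of the remaining coordinates, since the total energy is fixed. Terms with different angular functions are orthogonal on each sphere. Only diagonal elements of $t^{-2}$ thus contribute. For angular momentum $l$ these equal $1/(l+\frac D2-1)$, independently of the radial quantum number, by the Hellmann-Feynman theorem. If $p_l$ is the probability that the pair has relative angular momentum $l$, then
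\be\label{IS}
I(S)=\frac K2\sum_{l\ {\rm odd}}p_l\,\frac{l-1}{l+\frac D2-1}\,.
\ee
Consequently $I(S)>0$ whenever $p_3>0$.

Suppose that $p_3=0$. For any orthonormal real vectors ${\bf e}_1,{\bf e}_2$, put $z=({\bf e}_1+i{\bf e}_2)\cdot\br$. Let $a_k$ annihilate the normalized orbital $\chi_k\propto z^ke^{-\br^2/2}/\sqrt{k!}$, which lies in the $k$'th oscillator shell. The pair state $(z_1-z_2)^3e^{-(\br_1^2+\br_2^2)/2}$ has $l=3$, and it is proportional to $\chi_3\wedge\chi_0-\sqrt3\,\chi_2\wedge\chi_1$. Hence
\be
(a_0a_3-\sqrt3\,a_1a_2)\,|S\rangle=0\,.
\ee
Shells 0 and 1 are full in $|S\rangle$. The orbital $\chi_0$ is thus empty in the first term and occupied in the second, so the two terms vanish separately. Since $\chi_1$ is occupied, $a_1a_2|S\rangle=0$ implies $a_2|S\rangle=0$.

As ${\bf e}_1,{\bf e}_2$ vary, the functions $z^2$ span the traceless quadratic forms. So only the single rotation invariant orbital of shell 2 can be occupied. But in a free ground state this shell contains $\min\{N-D-1,\frac12D(D+1)\}$ particles, and $\frac12D(D+1)\ge3$. Therefore $N=D+2$ and $S\propto S_0$.

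In every other case $I(S)>0$, and so $TS\ne0$. With step (i), this proves part (a).

\medskip\noindent{\bf (iii) A variational bound.}
For every $N\ge D+2$ there is an $S$ with $I(S)>0$. When $N=D+2$, take the determinant with rows $(1,\br_i,z_i^2)$. Use $JSe^{-\rho^2/2}$ as a trial function for the oscillator with $\delta=0$. By (\ref{JQ}),
\be
\Gamma_0+1\ \le\ \Gamma_*+1-2f\,\frac{{\rm Re}\int\bar S\,(TS)\,J^2e^{-\rho^2}}{\int|S|^2J^2e^{-\rho^2}}\,.
\ee
Both $S$ and $(\cE_{ij}-1)S$ vanish at $\br_{ij}=0$, so $\bar S\,TS$ is bounded by a polynomial. By dominated convergence, the ratio tends to $I(S)>0$ as $f\to0$. Hence $\Gamma_0<\Gamma_*$ for all small $f>0$. The inequality $\Gamma<\Gamma_0$ is (\ref{G0}), and the last statement of (b) follows from (\ref{polyev}). This completes the proof.

\medskip
The exceptional determinant in (a) does give an eigenstate. As a function of $\br_{ij}$, $S_0$ is a linear term plus $s_{ij}$ times another linear term. Thus $TS_0$ is an antisymmetric polynomial of degree $d_0-2$, and it must vanish. By (b), this eigenstate is not the ground state at small coupling.

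\section{Summary and Open Problems}

The exact bosonic ground states of the Calogero-Marchioro model with an $N$-body potential \cite{k97} have fermionic counterparts whenever the particles can form a simplex, that is, for $N\le D+1$. I have proved this at every coupling on the curve (\ref{curve}), for both the oscillator and the Coulomb-like potentials, with or without the additional inverse-square $N$-body term. The same proof applies to every Jastrow factor satisfying (\ref{hyp}). Together, Theorems 1 and 3 show that the Slater-Jastrow formula of \cite{k98} gives the ground state for all $f\ge0$ if and only if $N\le D+1$.

The following questions are not settled here.
\begin{enumerate}
\item For $N\ge D+2$ the ground state remains unknown. The lower bound of Theorem 1 uses the exclusion principle for one pair at a time, and it is not sharp there. Is $\Gamma_0<\Gamma_*$ for every $f>0$, and not only for small $f$?

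\item The functions (\ref{gs}) remain formal eigenfunctions on the attractive branch $f<0$. There $\vp$ is convex and the Lemma does not apply. How far along this branch do they remain ground states?

\item Off the curve (\ref{curve}) no closed form is expected, but the nodes may still be exact. For $N=D+1$, which repulsive interactions have a fermionic ground state that vanishes precisely when the particles lie in a hyperplane?
\end{enumerate}

\end{document}
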